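\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{{\rm i}}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp height law for dark-bright rogue waves of high order in periodically modulated coupled Hirota equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how high the rogue waves of the variable-coefficient coupled Hirota equations can become when they are generated at a double root of the characteristic cubic. This family contains the dark-bright rogue waves. For each order $N$, the largest amplitude over all internal parameters is shown to be the value of a convex problem for nonnegative rational functions. Solving this problem for large $N$, we prove that each component has maximal height $\kappa N+O(1)$, where $\kappa$ is one of the numbers
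$\frac12\big(\im\lambda_0\pm|\im\sqrt{(\lambda_0-\lambda_1)(\lambda_0-\bar\lambda_1)}|\big)$
and an explicit rule selects the sign. Here $\lambda_0$ is the branch point that generates the wave and $\lambda_1$ is the other one. In one exceptional configuration the remainder is $O(N^{3/4})$. The law covers the Manakov system. It shows that an arbitrarily small frequency difference between the components halves the growth rate given by the scalar $2N+1$ law. Combs whose compression points all reach the maximal height are also obtained.
\end{abstract}

\section{Introduction}

Rogue waves are studied above all for their height. The Peregrine solution of the nonlinear Schr\"odinger (NLS) equation reaches three times its background \cite{Per}. Its higher-order analogues \cite{AAS,GLL} obey an equally simple rule: the fundamental wave of order $N$ reaches $2N+1$ times the background \cite{WYWH}. A related formula holds for finite-gap solutions \cite{BT}, and the linear growth in $N$ underlies the theory of rogue waves of infinite order \cite{BLM}.

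For the Manakov system and the coupled Hirota equations, rogue waves on a continuous-wave (CW) background come from multiple roots of a cubic equation \cite{LGZ,CS}. Their patterns for large internal parameters are now known in detail \cite{YY,DLL,CWWZ}. Less is known about their height. Zhang, Ling and Yan \cite{ZLY} found the maximal amplitudes of every order for the multi-component NLS equations at a root of the highest possible multiplicity. There the eigenfunction is unconstrained, and the contributions of all Darboux steps can be aligned. For two components, however, a triple root needs a specially tuned background. Every other two-frequency background has only double roots, and the eigenfunction is then constrained at every step. To our knowledge, no height law has been found in this generic situation.

Modulating the coefficients gives further control over these waves. Tiofack et al.\ \cite{Tio} showed that a periodic modulation turns a Peregrine wave into a comb of compression points. Wang and Chen \cite{WC} extended this to the variable-coefficient coupled Hirota (VCCH) equations. With their integrability constraints solved, these equations read
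\begin{equation}\label{vcch}
\ii u_t+\alpha u_{xx}+\frac{2\alpha}{G^2}|u|^2u
+\ii\beta\Big[u_{xxx}+\frac{3}{G^2}\big(|u|^2u_x+(u^\dagger u_x)u\big)\Big]-\ii\frac{G_t}{G}u=0 .
\end{equation}
Here $u=(u_1,u_2)^T$, the real functions $\alpha(t)$ and $\beta(t)$ are the second- and third-order dispersions, and $G(t)>0$ fixes the nonlinearity and the gain. The Manakov system is the case $\alpha=G=1$, $\beta=0$. Wang and Chen gave determinant formulas of order $N$ on two particular backgrounds and examined the waves of orders one and two.

This paper establishes the sharp height law for the double-root hierarchy of Eq.~(\ref{vcch}) on every two-frequency background (Theorem~\ref{main}). The growth rate is strictly smaller than the one obtained by adding up the Darboux steps, and it depends on the branch point that is not used to build the wave. The proof first converts the optimization over the internal parameters into a convex problem. That problem is then solved on an auxiliary double cover of the spectral plane.

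Two ideas are borrowed from other fields. Fej\'er--Riesz factorization followed by the removal of elementary unitary factors is the basis of Shinnar--Le Roux pulse design \cite{SLR}. The derivation of Bernstein inequalities from Green functions follows Baran \cite{Bar}; see \cite{KNT} for rational functions. Those inequalities alone do not give our constant, because our functions also satisfy a trace condition.

Section 2 describes the background and its spectral curve, and section 3 constructs the rogue waves. Section 4 proves the height law. Section 5 applies it to symmetric backgrounds and to multiple compression points, and section 6 concludes. One construction is deferred to the appendix.

\section{Continuous waves and the spectral curve}

The substitution $u=Gq$ reduces Eq.~(\ref{vcch}) to
\begin{equation}\label{q}
\ii q_t+\alpha(q_{xx}+2|q|^2q)+\ii\beta\big(q_{xxx}+3|q|^2q_x+3(q^\dagger q_x)q\big)=0 .
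\end{equation}
All heights below refer to $q$. Fix amplitudes $c_1,c_2>0$ and real frequencies $a_1\ne a_2$. Put $|c|^2=c_1^2+c_2^2$, $A(t)=\int_0^t\alpha$, $B(t)=\int_0^t\beta$, and
\[
\omega(\xi)=\xi x+(2|c|^2-\xi^2)A+\big(\xi^3-3|c|^2\xi-3a_1c_1^2-3a_2c_2^2\big)B .
\]
Then $q_j=c_je^{\ii\omega(a_j)}$ is a CW solution. Its spectral data are
\[
L(\lambda)=\begin{pmatrix}\lambda&c_1&c_2\\c_1&a_1&0\\c_2&0&a_2\end{pmatrix},\qquad
y(\xi)=\begin{pmatrix}1\\c_1/(\xi-a_1)\\c_2/(\xi-a_2)\end{pmatrix},\qquad
\Lambda(\xi)=\xi-\sum_{j=1}^2\frac{c_j^2}{\xi-a_j}.
\]
Vectors in $\C^3$ are indexed by $0,1,2$. We set $a_0=\infty$, so that $a_0,a_1,a_2$ are the poles of $\Lambda$. The eigenvalues of $L(\lambda)$ are the three roots of $\Lambda(\xi)=\lambda$, and the eigenvectors are $y(\xi)$. They satisfy
\begin{equation}\label{orth}
y(\xi)^Ty(\xi')=\frac{\Lambda(\xi)-\Lambda(\xi')}{\xi-\xi'},\qquad y(\xi)^Ty(\xi)=\Lambda'(\xi).
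\end{equation}
For a function $r(\xi)$, the sum of its values at the three roots is denoted by $\Tr r(\lambda)$.

Since $\im\Lambda(\xi)$ has the sign of $\im\xi$, the map $\Lambda$ is a three-sheeted branched covering of the upper half-plane $\C_+$ by itself. It has no real critical point, and for real $\xi$
\begin{equation}\label{Lp}
\Lambda'(\xi)=\frac{|\xi-p_0|^2|\xi-p_1|^2}{(\xi-a_1)^2(\xi-a_2)^2},\qquad p_0,p_1\in\C_+ .
\end{equation}
We assume $p_0\neq p_1$, that is, there is no triple root. The branch points $\lambda_0=\Lambda(p_0)$ and $\lambda_1=\Lambda(p_1)$ are then distinct. Either one may be called $\lambda_0$. We write
\[
\mu=\im\lambda_0,\qquad b(\lambda)=\frac{\lambda-\lambda_0}{\lambda-\bar\lambda_0}.
\]

At $\lambda_0$ two roots meet at $p_0$, and we call the remaining simple root $\xi_*(\lambda)$. Let $K$ be the part of the hyperbolic geodesic through $\lambda_0$ and $\lambda_1$ that runs from $\lambda_1$ to the boundary of $\C_+$, away from $\lambda_0$. The domain $\C_+\setminus K$ is simply connected and contains no branch point other than $\lambda_0$, so $\xi_*$ is holomorphic in it. We call $\lambda_0$ \emph{exceptional} if $K$ ends at $\infty$, that is, if $\lambda_1$ lies vertically above $\lambda_0$.

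\begin{proposition}\label{sheet}
The point $\lambda_0$ is exceptional if and only if the smallest of the three numbers $|y_k(p_0)|$ occurs twice. Otherwise let $\nu$ be the index of the smallest one. Then $\xi_*(\lambda)\to a_\nu$ as $\lambda\to\infty$ in $\C_+\setminus K$.
\end{proposition}

\begin{proof}
Let $z$ be $(\xi-p_0)/(\xi-\bar p_0)$, rotated so that $\xi_*(\lambda_0)$ corresponds to a point $z_*\in(0,1)$. Up to a unimodular factor, $b\circ\Lambda$ is the Blaschke product $\mathcal B(z)=z^2(z-z_*)/(1-z_*z)$. By Rolle's theorem its second critical point lies in $(0,z_*)$, where $\mathcal B<0$. Hence $K$ becomes a segment of the negative axis ending at $-1$. Write $\mathcal B(e^{\ii\varphi})=e^{\ii\Theta(\varphi)}$ for $-\pi<\varphi\le\pi$, with
\[
\Theta(0)=0,\qquad \Theta'(\varphi)=2+\frac{1-z_*^2}{|e^{\ii\varphi}-z_*|^2}.
\]
The function $\Theta'$ is even and strictly decreasing in $|\varphi|$. The inverse branch given by $\xi_*$ maps $[0,1]$ onto $[z_*,1]$. It therefore maps the unit circle without $-1$ onto the arc $|\Theta|<\pi$.

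Let $a_k$ correspond to $e^{\ii\varphi_k}$. The three values $\Theta(\varphi_k)\in(-3\pi,3\pi]$ are spaced by $2\pi$. The expansion of $\Lambda$ at its poles and the chain rule give
\[
\Theta'(\varphi_k)=\frac{\mu}{|y_k(p_0)|^2\,\im p_0}.
\]
Thus the smallest $|y_k(p_0)|$ belongs to the smallest $|\Theta(\varphi_k)|$. If $K$ ends at $\infty$, the three values are $-\pi,\pi,3\pi$, and the minimum occurs twice. Otherwise exactly one of them lies in $(-\pi,\pi)$, and it gives the limit of $\xi_*$.
\end{proof}

\section{Darboux transformation and rogue wave solutions}

Let $E=\diag(1,0,0)$, $J=2E-I$ and $Q=\begin{pmatrix}0&q^T\\\bar q&0\end{pmatrix}$. Eq.~(\ref{q}) is the compatibility condition of
\begin{equation}\label{lax}
\Psi_x=\ii(\lambda E+Q)\Psi,\qquad
\Psi_t=\big\{-\ii\alpha V+\ii\beta\big(\lambda V-Q_{xx}-2Q^3+\ii[Q_x,Q]\big)\big\}\Psi,
\end{equation}
where $V=\lambda^2E+\lambda Q-J(Q^2+\ii Q_x)$. The spectral parameter of \cite{WC} is $\zeta=-\lambda/3$. On the CW background the general solution is
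\begin{equation}\label{seed}
\Psi=De^{\ii\omega(L(\lambda))}\psi(\lambda),\qquad D=\diag\big(1,e^{-\ii\omega(a_1)},e^{-\ii\omega(a_2)}\big),
\end{equation}
with $\psi$ independent of $x$ and $t$.

We use the standard Darboux transformation (\cite{TU} and \cite[Proposition 1]{WC}). Let $P$ be the orthogonal projector onto a nonzero vector solution of (\ref{lax}) at $\lambda_0$. Then $I-P+bP$ maps solutions of (\ref{lax}) to solutions of the same system with the potential $q_j+2\ii\mu P_{0j}$.

The generalized transformation \cite{GLL} repeats this step at the same point. Start from a vector solution $\Psi^{[0]}$ that is holomorphic and nonzero at $\lambda_0$. For $k\ge1$ let $P_k$ be the projector onto $\Psi^{[k-1]}(\lambda_0)$, and put
\begin{equation}\label{iter}
T_k=I-P_k+bP_k,\qquad \Psi^{[k]}=b^{-1}T_k\Psi^{[k-1]}.
\end{equation}
Then $\Psi^{[k]}$ is holomorphic at $\lambda_0$ and $P_k\Psi^{[k]}(\lambda_0)=\Psi^{[k-1]}(\lambda_0)\ne0$, so the iteration never stops. The projectors $P_1,\dots,P_N$ depend only on $\Psi^{[0]}$ modulo $b^N$.

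Rogue waves arise when the seed contains only the two roots that meet at $p_0$. By (\ref{orth}) this means
\begin{equation}\label{adm}
y(\xi_*(\lambda))^T\psi(\lambda)\equiv0,\qquad \psi(\lambda_0)\ne0 .
\end{equation}
We call a germ $\psi$ \emph{admissible} if it is holomorphic at $\lambda_0$ and satisfies (\ref{adm}). The Taylor coefficients of $D^{-1}\Psi$ at $\lambda_0$ are then $e^{\ii\omega(p_0)}$ times polynomials in $x,A,B$. After $N$ steps, each $q_je^{-\ii\omega(a_j)}$ is a nonsingular rational function of $x,A,B$. These solutions are the \emph{rogue waves of order $N$ at $\lambda_0$}. They form the hierarchy of \cite[section 3.1]{WC}, taken with complex parameters and on an arbitrary background.

At the origin the iteration (\ref{iter}) acts on $\psi$ itself. With $T=T_N\cdots T_1$ we have there
\begin{equation}\label{M}
T=I-\frac{\ii M}{\lambda}+O(\lambda^{-2}),\qquad M=2\mu\sum_{k=1}^NP_k,\qquad q_j=c_j+\ii M_{0j}.
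\end{equation}
At any other point the same formula gives $q_je^{-\ii\omega(a_j)}$, with $\psi$ replaced by $e^{\ii\omega(L)}\psi$. Since $L$ is symmetric, this replacement is a bijection of the set of admissible germs. Now define
\[
H_N=\sup|q(x,t)|,\qquad H_{N,j}=\sup|q_j(x,t)|,
\]
where the suprema run over all $(x,t)$ and all rogue waves of order at most $N$ at $\lambda_0$. We have just seen that they can be computed at the origin, and that they do not depend on $\alpha$ and $\beta$. Using $\bar\lambda_0$ instead of $\lambda_0$ only conjugates the values at the origin.

One step changes the vector $q$ by at most $\mu$ in norm. Hence
\begin{equation}\label{triv}
H_N\le|c|+\mu N,\qquad H_{N,j}\le c_j+\mu N .
\end{equation}
At a triple root the orthogonality condition in (\ref{adm}) is absent, and suitable constant germs give equality in (\ref{triv}). This is the situation of \cite{ZLY}.

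\section{Maximal heights of the rogue waves}

Define
\begin{equation}\label{kappa}
\kappa_\pm=\frac12\Big(\im\lambda_0\pm\Big|\im\sqrt{(\lambda_0-\lambda_1)(\lambda_0-\bar\lambda_1)}\Big|\Big).
\end{equation}
We shall see that $0<\kappa_-\le\kappa_+<\mu$.

\begin{theorem}\label{main}
{\rm(i)} Suppose that the smallest of the numbers
\[
|y_0(p_0)|=1,\qquad |y_1(p_0)|=\frac{c_1}{|p_0-a_1|},\qquad |y_2(p_0)|=\frac{c_2}{|p_0-a_2|}
\]
occurs only once, at the index $\nu$. For $j=1,2$ put $\kappa_j=\kappa_-$ if $\nu\in\{0,j\}$, and $\kappa_j=\kappa_+$ otherwise. Then, as $N\to\infty$,
\[
H_{N,j}=\kappa_jN+O(1),\qquad H_N=\max(\kappa_1,\kappa_2)\,N+O(1).
\]
{\rm(ii)} In the remaining, exceptional case, $\kappa_+=\kappa_-=\mu/2$. Each of $H_{N,1}$, $H_{N,2}$ and $H_N$ then equals $\mu N/2+O(N^{3/4})$.

The same formulas hold if only waves of order exactly $N$ are allowed.
\end{theorem}

Throughout the proof, $n=N+\frac12$ and $\{j,j'\}=\{1,2\}$. In the exceptional case we put $\kappa_j=\mu/2$. The letters $C$ and $\varepsilon$ denote positive constants that depend only on the background. We use the coordinate $\tau=-1/\lambda$ at $\lambda=\infty$, and \emph{sheet $k$} is the root $\xi_k(\tau)$ with $\xi_k(0)=a_k$.

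\subsection{An exact convex formula}

Let $\mathcal C_N$ be the set of rational functions that, for real $\xi$, have the form
\begin{equation}\label{CN}
r(\xi)=\frac{\Pi(\xi)}{|\xi-p_0|^{4N+2}|\xi-p_1|^2},\qquad \deg\Pi\le4N+4,\qquad \Pi\ge0,\qquad \Tr r\equiv1,
\end{equation}
with a real polynomial $\Pi$. Such a function satisfies $0\le r\le1$ on the real line, so $\mathcal C_N$ is compact and convex. Define a linear functional $\ell$ by $r(\xi)=r(\infty)+\ell(r)/\xi+O(\xi^{-2})$. Equivalently, $-\ell(r)$ is the $\tau$-derivative of $r$ on sheet $0$ at $\tau=0$.

\begin{proposition}\label{convex}
Let $T$ and $q$ be the Darboux matrix and the value at the origin of a rogue wave of order at most $N$. Let $v\in\C^3$ be a unit vector. Then
\begin{equation}\label{rv}
r=\frac{|\Phi|^2}{\Lambda'},\qquad \Phi(\xi)=y(\xi)^T\,T(\Lambda(\xi))^{-1}v\qquad(\xi\text{ real}),
\end{equation}
belongs to $\mathcal C_N$, and
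\begin{equation}\label{ell}
r(a_k)=|v_k|^2,\qquad \ell(r)=2\re\big[\bar v_0(q_1v_1+q_2v_2)\big].
\end{equation}
Every element of $\mathcal C_N$ arises in this way. Consequently
\begin{equation}\label{exact}
H_N=\max_{r\in\mathcal C_N}\ell(r),\qquad H_{N,j}=\max_{r\in\mathcal C_N,\ r(a_{j'})=0}\ell(r),
\end{equation}
and these heights are attained.
\end{proposition}

\begin{proof}
We first show by induction that the rows $l_k=y(\xi_*)^TT_1^{-1}\cdots T_k^{-1}$ are holomorphic at $\lambda_0$. Eqs.~(\ref{iter}) and (\ref{adm}) give $l_{k-1}\Psi^{[k-1]}=0$, and hence $l_{k-1}(\lambda_0)P_k=0$. Therefore $l_k=l_{k-1}(I-P_k+b^{-1}P_k)$ has no pole.

The only pole of $T^{-1}$ is $\lambda_0$, and we have just shown that it causes no pole of $\Phi$ at $\xi_*(\lambda_0)$. So $\Phi$ has a pole of order at most $2N$ at $p_0$, at most simple poles at $a_1$ and $a_2$, and no other pole on the sphere. By (\ref{Lp}), $r$ has the form (\ref{CN}). For real $\lambda$, the three vectors $y/\sqrt{\Lambda'}$ form a real orthonormal basis and $T$ is unitary. This gives $\Tr r=|v|^2=1$. By (\ref{M}),
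\[
\Phi=v_0+\frac{\ii M_{00}v_0+q_1v_1+q_2v_2}{\xi}+O(\xi^{-2}),\qquad \Lambda'=1+O(\xi^{-2}),
\]
and $M_{00}$ is real. Also $\Phi/y_j\to v_j$ and $\Lambda'/y_j^2\to1$ as $\xi\to a_j$. This proves (\ref{ell}).

Conversely, let $r\in\mathcal C_N$. Write $\Pi=|\Pi_1|^2$ with a polynomial $\Pi_1$, and set
\[
\Phi=\frac{\Pi_1}{(\xi-p_0)^{2N}(\xi-a_1)(\xi-a_2)},\qquad f=\Tr\frac{\Phi y}{\Lambda'} .
\]
Then $r=|\Phi|^2/\Lambda'$, and (\ref{orth}) gives $\Phi(\xi)=y(\xi)^Tf(\Lambda(\xi))$. The vector $f(\lambda)$ is rational, and $|f|^2=\Tr r=1$ for real $\lambda$. In particular $f$ is bounded at infinity. Moreover
\[
(\lambda-\lambda_0)^Nf(\lambda)=\frac1{2\pi\ii}\oint\frac{(\Lambda(\xi)-\lambda_0)^N\Phi(\xi)y(\xi)}{\Lambda(\xi)-\lambda}\,{\rm d}\xi,
\]
where the contour surrounds the three roots but not $a_1,a_2$. The right side is holomorphic at every finite $\lambda$. It follows that $f=f_0+f_1b^{-1}+\dots+f_kb^{-k}$ with constant vectors $f_i$, where $k\le N$ and $f_k\ne0$. If $k=0$, take $T=I$ and $v=f_0$.

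Let $k\ge1$, and apply (\ref{iter}) to the germ $b^kf$. Then $P_1$ projects onto $f_k$. Since $|f|=1$ for $|b|=1$, we have $f_0^\dagger f_k=0$. Hence $T_1f$ is a polynomial in $b^{-1}$ of degree exactly $k-1$, again of unit length for $|b|=1$, and the next germ is $b^{k-1}T_1f$. After $k$ steps, $T_k\cdots T_1f$ is a constant unit vector $v$. Finally, the germ
\[
\psi=b^k\Big(f-\frac{\Phi(\xi_*)y(\xi_*)}{\Lambda'(\xi_*)}\Big)
\]
is admissible and equals $b^kf$ modulo $b^k$. It therefore produces the same $T_1,\dots,T_k$, and (\ref{rv}) holds.

The maximum of $2\re[\bar v_0(q_1v_1+q_2v_2)]$ over unit vectors is $|q|$. Under the restriction $v_{j'}=0$ it is $|q_j|$. This gives (\ref{exact}).
\end{proof}

\subsection{A double cover of the spectral plane}

Choose an automorphism $\mathfrak m$ of $\C_+$ with $\mathfrak m(\ii)=\lambda_1$ and $\mathfrak m(\ii\sin\vartheta)=\lambda_0$ for some $\vartheta\in(0,\pi/2)$. Put
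\[
\lambda(w)=\mathfrak m\Big(\frac{w-w^{-1}}2\Big),\qquad \sigma w=-\frac1w,\qquad w_0=e^{\ii\vartheta},\qquad \eta(w)=\frac{w-w_0}{w-\bar w_0}.
\]
The map $\lambda(w)$ is a double cover of $\C_+$, branched only over $\lambda_1$, and $\sigma$ exchanges its sheets. It maps each quadrant $\Omega_\pm=\{w\in\C_+:\pm\re w>0\}$ conformally onto $\C_+\setminus K$. The preimages of $\lambda_0$ are $w_0$ and $\sigma w_0$. A direct computation gives
\begin{equation}\label{ratio}
\Big|\frac{\eta(w)}{\eta(\sigma w)}\Big|=\Big|\frac{w^2-w_0^2}{w^2-\bar w_0^2}\Big|<1\qquad(w\in\Omega_+).
\end{equation}

Let $w_+\in\partial\Omega_+$ and $w_-=\sigma w_+$ be the preimages of $\lambda=\infty$, and let $w_\pm(\tau)$ be the local branches through them. In the exceptional case $\{w_+,w_-\}=\{0,\infty\}$. Otherwise $0<w_+<\infty$. We claim that
\begin{equation}\label{rate}
\eta(w_\pm(\tau))=\eta(w_\pm)\exp\big(2\ii\kappa_\pm\tau+O(\tau^2)\big).
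\end{equation}
Indeed, the same cover is given by $\lambda=\re\lambda_1+s-(\im\lambda_1)^2/(4s)$ with $s\in\C_+$, and $s=\infty$ can be placed at either of $w_\pm$. In this coordinate $\eta$ is a constant times
\[
\frac{s-s_0}{s-\bar s_0}=1+2\ii\tau\im s_0+O(\tau^2).
\]
The two placements give the two preimages of $\lambda_0$, namely
\[
s_0=\tfrac12\Big[\lambda_0-\re\lambda_1\pm\sqrt{(\lambda_0-\lambda_1)(\lambda_0-\bar\lambda_1)}\Big].
\]
Their imaginary parts are the numbers (\ref{kappa}), which are therefore positive and have sum $\mu$. In the exceptional case the square root is real. Otherwise (\ref{ratio}) assigns the larger number to $w_+$. This proves (\ref{rate}).

Let $\Gamma$ be a straight segment from $w_0$ to a point $w_*>0$ with $w_*\ne w_+$. The function $\eta^n$ has a holomorphic branch on $\C_+\setminus\Gamma$, and this branch changes sign across $\Gamma$.

The roots of $\Lambda(\xi)=\lambda(w)$ are unbranched at $w=\ii$, because $\lambda(w)-\lambda_1$ has a double zero there. In $\C_+$ they can thus branch only at $w_0$ and $\sigma w_0$. The root $\xi_*(\lambda(w))$ is holomorphic in $\Omega_-$, which contains $\sigma w_0$. It therefore continues to a holomorphic function $\xi(w)$ on $\C_+\setminus\Gamma$. This function is not invariant under $\sigma$, for otherwise $\xi_*$ would be a global section of the connected covering $\Lambda$. So the three roots are
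\[
\xi(w),\qquad \xi(\sigma w),\qquad\text{and a third root }\xi^\circ(w).
\]
For $w\in\Omega_+$ we have $\xi(\sigma w)=\xi_*(\lambda(w))$. Hence $\xi(w)$ and $\xi^\circ(w)$ are the roots that meet at $p_0$, and they are exchanged across $\Gamma$.

\subsection{The upper bound}

\begin{proposition}\label{growth}
Let $r\in\mathcal C_N$ and $F=(r-\frac13)(\Lambda-\lambda_1)/(\Lambda-\bar\lambda_1)$. For $w\in\Omega_+\setminus\Gamma$,
\[
|F(\xi(\sigma w))|\le C|\eta(\sigma w)|^{-n},\qquad |F(\xi(w))|+|F(\xi^\circ(w))|\le C|\eta(w)|^{-n}.
\]
\end{proposition}

\begin{proof}
In the closed upper half-plane the only pole of $F$ is $p_0$, and its order is at most $2n$. Also $\Tr F=0$, and $|F|\le1$ on the real line. Set
\[
X(w)=\eta(w)^nF(\xi(w)),\qquad Y(w)=\tfrac12\eta(w)^n\big[F(\xi(w))-F(\xi^\circ(w))\big].
\]
Both factors of $Y$ change sign across $\Gamma$. Near $w_0$, the modulus $|\eta|$ is comparable to $|\xi-p_0|^2$. Thus $Y$ is holomorphic and bounded in $\Omega_+$, and $|Y|\le1$ on the positive axis. Fix $\vartheta'\in(\vartheta,\pi/2)$. The function $X$ is holomorphic and bounded in the sector $\vartheta'\le\arg w\le\pi$, and $|X|\le1$ on the negative axis.

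The trace condition gives $Y-X=\frac12\eta(w)^nF(\xi(\sigma w))$. By (\ref{ratio}),
\begin{equation}\label{XY}
|Y(w)-X(w)|\le\tfrac12|X(\sigma w)|\qquad(\vartheta'\le\arg w\le\pi/2).
\end{equation}
Let $\mathcal M$ be the larger of $1$ and the supremum of $|X|$ on the ray $\arg w=\vartheta'$. The three-lines theorem in the variable $\log w$ gives
\[
|X|\le\mathcal M^\gamma\ \text{ in }\overline{\Omega}_-,\qquad \gamma=\frac{\pi/2}{\pi-\vartheta'}<1 .
\]
By (\ref{XY}), $|Y|\le\frac32\mathcal M^\gamma$ on the imaginary axis. The maximum principle for bounded functions extends this bound to $\Omega_+$. Using (\ref{XY}) on the ray $\arg w=\vartheta'$, we now obtain $\mathcal M\le2\mathcal M^\gamma$. Hence $\mathcal M\le2^{1/(1-\gamma)}$, independently of $N$ and $r$. The bound on $X$ in $\Omega_-$ is the first assertion. The second follows from the bound on $Y$, the trace condition and (\ref{ratio}).
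\end{proof}

To pass from growth to derivatives we use a local form of Baran's argument \cite{Bar}.

\begin{proposition}\label{bern}
Let $\rho$ be holomorphic near the half-disc $|\tau|\le\delta$, $\im\tau\ge0$, with $0\le\rho\le1$ on the diameter. Let $U\ge0$ be harmonic in the half-disc, continuous on its closure and zero on the diameter, with $U(\ii s)=2\kappa s+o(s)$ as $s\downarrow0$. If $|\rho|\le C_1e^{nU}$, then
\[
|\rho'(0)|\le\kappa n+\frac{2\log(2+4C_1)}{\pi\delta}.
\]
\end{proposition}

\begin{proof}
We may assume $0<\rho(0)<1$, since otherwise $\rho'(0)=0$. Let $\mathcal G(z)=\log|2z-1+2\sqrt{z^2-z}|$ be the Green function of $\C\setminus[0,1]$. It satisfies $\mathcal G(z)\le\log(2+4|z|)$. The function $\mathcal G\circ\rho$ is subharmonic and vanishes on the diameter. It is therefore at most $nU$ plus $\log(2+4C_1)$ times the harmonic measure of the semicircle. At $\tau=\ii s$ this measure equals $(4/\pi)\arctan(s/\delta)$, while
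\[
\mathcal G(\rho(\ii s))=\frac{|\rho'(0)|\,s}{\sqrt{\rho(0)(1-\rho(0))}}+o(s)\ge2|\rho'(0)|\,s+o(s).
\]
Divide by $s$ and let $s\to0$.
\end{proof}

Now let $r\in\mathcal C_N$ and $\rho_k(\tau)=r(\xi_k(\tau))$. Suppose first that $\lambda_0$ is not exceptional. A fixed small half-disc then avoids $K$, and on it $\xi_*=\xi_\nu$ by Proposition~\ref{sheet}. We apply Propositions~\ref{growth} and \ref{bern} with $U=-\log|\eta(w_\pm(\tau))|$. By (\ref{rate}),
\begin{equation}\label{up}
|\rho_\nu'(0)|\le\kappa_-n+C,\qquad |\rho_k'(0)|\le\kappa_+n+C\quad(k\ne\nu).
\end{equation}
In the exceptional case, Proposition~\ref{growth} and (\ref{rate}) give $|\rho_k|\le C\exp(n\mu\im\tau+Cn|\tau|^2)$. The choice $\delta=n^{-1/2}$, $U=\mu\im\tau$ then gives $|\rho_k'(0)|\le\mu n/2+C\sqrt n$ for all $k$.

Since $\ell(r)=-\rho_0'(0)$, formula (\ref{exact}) yields the upper bound for $H_N$. If $r(a_{j'})=0$, then $\rho_{j'}'(0)=0$ because $r\ge0$. The trace condition then gives $\ell(r)=-\rho_0'(0)=\rho_j'(0)$. Taking the smaller of the bounds on sheets $0$ and $j$, we obtain the upper bound for $H_{N,j}$.

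\subsection{The lower bound}

Define a permutation $(k_+,k_-,k_\circ)$ of $(0,1,2)$ by $\xi(w_\pm)=a_{k_\pm}$. For real $\tau$ near $0$ and integers $m\ge1$, put
\[
e_\pm(\tau)=\Big(\frac{\eta(w_\pm(\tau))}{\eta(w_\pm)}\Big)^{-n},\qquad
\chi_m(\lambda)=\Big(\frac{1+b+\dots+b^{2m-1}}{2m}\Big)^2 .
\]
By (\ref{rate}), $e_\pm$ has modulus one and phase $-2n\kappa_\pm\tau+O(n\tau^2)$. The next statement, proved in the appendix, supplies functions of trace zero that oscillate at these rates.

\begin{proposition}\label{frame}
For large $N$ there are functions $W^\pm$ on the extended real line, bounded uniformly in $N$, whose values on the sheets $k_\pm$, $k_\circ$, $k_\mp$ are, respectively,
\[
e_\pm(\tau)+O(\tau^3),\qquad -e_\pm(\tau)+O(\tau^3),\qquad O(\tau^3).
\]
For $1\le m\le n^{3/4}$ there are rational functions $S^\pm$ with $\Tr S^\pm=0$, whose only pole is $p_0$, of order at most $2N+1$, such that
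\[
S^\pm=\chi_m(\Lambda)W^\pm+O(n^{-2})
\]
on the real line. On each sheet, the $\tau$-derivative of the last error term at $\tau=0$ is $O(n^{-1})$. All estimates are uniform in $N$ and $m$.
\end{proposition}

Fix $j$. We want the oscillation to take place on sheets $0$ and $j$.

If $\lambda_0$ is not exceptional, then $k_-=\nu$. Moving the end $w_*$ of $\Gamma$ to the other side of $w_+$ exchanges $k_+$ and $k_\circ$. When $\nu=j'$, we take $(W,S)=(W^+,S^+)$. When $\nu\in\{0,j\}$, we choose $\Gamma$ so that $k_+=j'$ and take $(W,S)=(W^-,S^-)$.

If $\lambda_0$ is exceptional, we take $(W^+,S^+)$, $(W^-,S^-)$ or their difference, according as $j'$ is $k_-$, $k_+$ or $k_\circ$. In this case $e_+-e_-=O(n\tau^2)$.

Parametrize the real $\lambda$-line by $b=e^{\ii\theta}$, $|\theta|\le\pi$, so that $\theta=2\mu\tau+O(\tau^2)$. Continue the three sheets over this interval; together they cover the extended real $\xi$-line. On sheets $0$ and $j$ we have $|W|\le1+C\theta^2$. On sheet $j'$ we have $|W|\le C|\theta|^3$ in case (i) and $|W|\le Cn\theta^2$ in case (ii).

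The function
\[
r_0=\frac{1+y_j^2}{2(1+y_1^2+y_2^2)}
\]
belongs to $\mathcal C_N$, since it is (\ref{rv}) with $T=I$, $v_0=1/\sqrt2$ and $v_j=\ii/\sqrt2$. It has $\ell(r_0)=0$ and $r_0(a_{j'})=0$. Its explicit form shows that $r_0\ge1/(2+C\theta^2)$ on sheets $0$ and $j$, and that $r_0\ge\varepsilon\theta^2$ on sheet $j'$.

The cutoff has modulus
\[
|\chi_m|=\frac{\cos^2(m\theta/2)\sin^2(m\theta/2)}{m^2\sin^2(\theta/2)} .
\]
Adding the inequalities $|\chi_m|\le\cos^2(m\theta/2)$ and $m^2\sin^2(\theta/2)|\chi_m|\le\sin^2(m\theta/2)$, we get
\[
|\chi_m|\le\big(1+m^2\theta^2/\pi^2\big)^{-1}.
\]
Hence $\frac12|\chi_mW|\le r_0$ on sheets $0$ and $j$ once $m$ exceeds a constant. On sheet $j'$ we obtain $|\chi_mW|\le C\theta^2/m$ in case (i), which is at most $r_0$ for large $m$. In case (ii) we obtain $|\chi_mW|\le Cn/m^2$.

In case (i), let $m$ be a large constant and $\delta_N=C_2n^{-2}$. In case (ii), let $m=\lfloor n^{3/4}\rfloor$ and $\delta_N=C_2n^{-1/2}$. If $C_2$ is large enough, then for large $N$ the function
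\[
r=(1-\delta_N)\big(r_0\pm\tfrac12\im S\big)+\tfrac13\delta_N
\]
is nonnegative on the real line. Here $\im S$ stands for the rational function $\big(S(\xi)-\overline{S(\bar\xi)}\big)/(2\ii)$. It has trace zero, and its only poles are $p_0$ and $\bar p_0$, of order at most $2N+1$. Thus $r\in\mathcal C_N$.

On sheet $0$, the derivative of $S$ at $\tau=0$ is $\pm2\ii\kappa_jn+O(m)$. With the appropriate sign in the definition of $r$, it follows that
\[
\ell(r)=\kappa_jn+O(m),\qquad r(a_{j'})=O(\delta_N).
\]
By Proposition~\ref{convex}, $r$ comes from a rogue wave of order at most $N$ and a unit vector $v$ with $|v_{j'}|^2=O(\delta_N)$. Eqs.~(\ref{ell}) and (\ref{triv}) give
\[
|q_j|\ge\ell(r)-2|q_{j'}||v_{j'}|\ge\kappa_jn-Cm-Cn\sqrt{\delta_N}.
\]
The loss is $O(1)$ in case (i) and $O(N^{3/4})$ in case (ii). Since $H_N\ge H_{N,j}$, all the lower bounds in Theorem~\ref{main} follow.

It remains to consider waves of order exactly $N$. Suppose that a wave of order $k\le N$ attains $H_{N,j}$. Then $H_{k,j}=H_{N,j}$. Since $\kappa_j>0$, the difference $N-k$ is $O(1)$ in case (i) and $O(N^{3/4})$ in case (ii). Carrying out the remaining $N-k$ steps of (\ref{iter}) changes the height by at most $\mu(N-k)$. The same argument applies to $H_N$. This completes the proof of Theorem~\ref{main}. \qed

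\section{Symmetric backgrounds and multiple compression points}

As in \cite{WC}, take $c_1=c_2=c$ and $a_1=-a_2=a>0$; in this section $c$ is a scalar. The critical points of $\Lambda$ satisfy
\begin{equation}\label{sym}
p^2=a^2-c^2\pm c\sqrt{c^2-4a^2},
\end{equation}
and the triple root occurs at $a=c/2$.

\subsection{The case of $a>\frac12c$}

Here $\lambda_1=-\bar\lambda_0$, and we take $\re p_0<0$. Then $|y_1(p_0)|<|y_2(p_0)|$. By (\ref{sym}) the product of these two numbers is $c/(2a)<1$. Hence $\nu=1$, and
\[
H_{N,1}=\kappa_-N+O(1),\qquad H_{N,2}=\kappa_+N+O(1),\qquad
\kappa_\pm=\frac\mu2\pm\big|\im\sqrt{\lambda_0\re\lambda_0}\big| .
\]
The dark-bright hierarchy of \cite[Proposition 2]{WC} has $a=c=1$, $p_0=3^{1/4}e^{3\pi\ii/4}$ and $\lambda_0=3^{3/4}e^{7\pi\ii/12}$. For it,
\[
\kappa_\pm=3^{3/4}\Big(\frac12\sin\frac{5\pi}{12}\pm\sqrt{\cos\frac{5\pi}{12}}\;\sin\frac{5\pi}{24}\Big).
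\]
Thus $\kappa_-\approx0.395$ and $\kappa_+\approx1.807$, whereas the bound (\ref{triv}) has slope $\mu\approx2.202$. In particular the component $u_1$, which is dark at first order, can develop peaks that grow linearly with $N$.

\subsection{The case of $a<\frac12c$}

Now the critical points are $\ii s_\pm$, where $s_\pm>0$ and $s_\pm^2+a^2=c^2\pm c\sqrt{c^2-4a^2}$. The branch points are $\ii\mu_\pm$, where $\mu_\pm=s_\pm+2c^2s_\pm/(s_\pm^2+a^2)$.

At $\ii s_+$ we have $|y_1|=|y_2|<1$. This branch point is exceptional, so $\mu_->\mu_+$, and all three heights are
\begin{equation}\label{half}
\tfrac12\mu_+N+O(N^{3/4}).
\end{equation}
At $\ii s_-$ we have $|y_1|=|y_2|>1$. Hence $\nu=0$, and all three heights are $\frac12\big(\mu_--\sqrt{\mu_-^2-\mu_+^2}\big)N+O(1)$.

As $a\to0$, the point $\ii\mu_+$ tends to $2\sqrt2\,c\,\ii$. This is the branch point of the scalar reduction $q_1=q_2$, whose rogue waves reach $|q|=(2N+1)\sqrt2\,c$ and so have slope $2\sqrt2\,c$. The slope in (\ref{half}) tends to $\sqrt2\,c$. An arbitrarily small frequency difference therefore halves the asymptotic growth rate of the total amplitude. The same factor appears at the triple root. As $a\to c/2$ both $\kappa_\pm$ tend to $\mu/2$, while the unconstrained family at $a=c/2$ has slope $\mu$.

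\subsection{Combs of maximal height}

By section 3, every rogue wave of order at most $N$ satisfies $|u_j|\le G(t)H_{N,j}$, whatever the modulation. Take a wave that attains this bound at the origin. Since $q$ depends on $t$ only through $A$ and $B$, the bound is attained again at $x=0$ whenever $A(t)=B(t)=0$.

Consider the modulation of \cite{WC}, in which $\alpha=1-d\cos\varpi t$ with $d\ge0$ and $\beta$ is a constant multiple of $\alpha$. These compression points are then the solutions of $s=d\sin s$, where $s=\varpi t$. On $(0,\pi)$ the function $s/\sin s$ increases from $1$ to $\infty$. On $(2l\pi,(2l+1)\pi)$, $l\ge1$, it tends to $\infty$ at both ends and has a single critical point $s_l$. This point solves $\tan s_l=s_l$, and the critical value is $d_l=\sqrt{1+s_l^2}$. Counting $s=0$ and both signs of $s$, the number of these compression points is
\[
1\ \ (d\le1),\qquad 3\ \ (1<d<d_1),\qquad 4l+1\ \ (d=d_l),\qquad 4l+3\ \ (d_l<d<d_{l+1}).
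\]
This is the count of \cite{WC}, except that the thresholds $\pi/2+2l\pi$ used there only approximate $d_l$. For instance $d_1\approx7.790$, while $5\pi/2\approx7.854$. Each of these compression points has the full height $G(t)H_{N,j}$.

\section{Conclusion}

For the double-root rogue waves of the VCCH equations, we have expressed the maximal height of every order by a convex problem and found its growth rate in closed form, for each component and for the total amplitude. Together with the triple-root case of \cite{ZLY}, this gives the counterpart of the scalar $2N+1$ law at every branch point of every two-frequency background. The upper bounds hold for all values of the internal parameters, and their sharpness is proved with complex parameters allowed.

The exponent $3/4$ in the exceptional case is not claimed to be optimal. Waves generated at both branch points simultaneously, and systems with more than two components, are not covered here.

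\section*{Appendix: Proof of Proposition \ref{frame}}

We construct $W^+$ and $S^+$. For $W^-$ and $S^-$, exchange $w_+$ and $w_-$ in the choice of $h$ and in the final normalization.

Let $\lambda_*=\lambda(w_*)$. This number is finite, so the points $w_+$, $w_-$, $\sigma w_*$ are distinct. By Hermite interpolation choose a polynomial $h$ in $\eta$ and a polynomial $g$ in $b$, both independent of $N$, such that
\[
h(w_+(\tau))=1+O(\tau^3),\qquad h(w_-(\tau))=O(\tau^3),\qquad h(\sigma w_*)=0,
\]
and such that $g=1+O(\tau^3)$ and $g$ vanishes to third order at $\lambda_*$.

\medskip\noindent\emph{Step 1: a jump problem.}
Orient $\Gamma$, and mark boundary values from its left and right sides by the subscripts ${\rm L}$ and ${\rm R}$. Put $\mathcal J(w)=-(\eta^n)_{\rm L}(w)/\eta^n(\sigma w)$ on $\Gamma$. The segment $\Gamma$ meets the real axis transversally at $w_*>0$, so (\ref{ratio}) gives $|\mathcal J(w)|\le e^{-\varepsilon n|w-w_*|}$. Consider the equation
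\begin{equation}\label{int}
Z(w)=\frac1{2\pi\ii}\int_\Gamma\frac{\mathcal J(w')\,(h+Z)(\sigma w')}{w'-w}\,{\rm d}w' .
\end{equation}
The compact arcs $\Gamma$ and $\sigma\Gamma$ are disjoint. On the space of continuous functions on $\sigma\Gamma$, the integral operator in (\ref{int}) therefore has norm $O(n^{-1})$. The term containing $h$ is $O(n^{-2})$, because $h(\sigma w_*)=0$. For large $N$ there is thus a solution $Z=O(n^{-2})$ on $\sigma\Gamma$, and (\ref{int}) extends it holomorphically to the sphere without $\Gamma$. The density in (\ref{int}) has $L^1$ norm $O(n^{-2})$, so
\begin{equation}\label{Z}
|Z(w)|\le\frac{Cn^{-2}}{{\rm dist}(w,\Gamma)} .
\end{equation}
In the closed lower half-plane, ${\rm dist}(w,\Gamma)\ge\varepsilon|w-w_*|$. The density is H\"older continuous and vanishes at $w_0$. Hence $Z$ is bounded near $w_0$ and has at most a logarithmic singularity at $w_*$.

Set $R=\eta^{-n}(h+Z)$. The Plemelj formula gives $Z_{\rm L}-Z_{\rm R}=\mathcal J\cdot(h+Z)\circ\sigma$. Since $\eta^n$ changes sign across $\Gamma$, this is equivalent to
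\begin{equation}\label{jump}
R_{\rm L}(w)+R_{\rm R}(w)+R(\sigma w)=0\qquad(w\in\Gamma).
\end{equation}

\medskip\noindent\emph{Step 2: a function of trace zero.}
For $w\in\C_+\setminus(\Gamma\cup\sigma\Gamma)$ define
\begin{equation}\label{St}
\widetilde S(\xi(w))=R(w),\qquad \widetilde S(\xi(\sigma w))=R(\sigma w),\qquad \widetilde S(\xi^\circ(w))=-R(w)-R(\sigma w).
\end{equation}
This rule is unchanged under $w\mapsto\sigma w$, so it defines a function of $\xi$. The roots $\xi(w)$ and $\xi^\circ(w)$ are exchanged across $\Gamma$, and by (\ref{jump}) so are the values assigned to them. Hence $\widetilde S$ has no jump. Its singularities at the preimages of $\lambda_1$ and at $\xi_*(\lambda_0)$ are removable, because it is bounded there. Near $p_0$ it is $O(|\xi-p_0|^{-2n})$. Thus $\widetilde S$ is meromorphic in $\C_+$, its only pole is $p_0$, of order at most $2N+1$, and $\Tr\widetilde S=0$.

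The function $\widehat S=\chi_m(\Lambda)g(\Lambda)\widetilde S$ has the same properties, since $\chi_m$ and $g$ are holomorphic in $\C_+$. On the real line, let $W^+$ be $g(\Lambda)$ times the function obtained from (\ref{St}) by replacing $R$ with $\eta^{-n}h$. It is bounded uniformly in $N$. By the choice of $h$ and $g$, it has the values stated in the proposition, up to the unimodular factor $\eta(w_+)^{-n}$. By (\ref{Z}) and the zero of $g$,
\[
\widehat S=\chi_m(\Lambda)W^++O(n^{-2})
\]
on the real line. The points $w_\pm$ lie off $\Gamma$, so the $\tau$-derivative of this error at $\tau=0$ is $O((n+m)n^{-2})=O(n^{-1})$.

\medskip\noindent\emph{Step 3: passage to a rational function.}
Use the coordinate $z=(\xi-p_0)/(\xi-\bar p_0)$. Write $\widehat S=S_0+\mathcal E$, where $S_0$ is a polynomial in $1/z$ without constant term and $\mathcal E$ is holomorphic in the unit disc.

The three preimages of $\lambda_*$ divide the unit circle into three arcs. Formula (\ref{St}) continues $\widehat S$ analytically across each arc, and $\widehat S$ is bounded near the three points. Push each arc slightly outward, keeping its ends fixed and making positive angles with the circle there. This gives a contour $\Sigma$ that does not depend on $N$ or $m$, and
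\[
\mathcal E(z)=\frac1{2\pi\ii}\oint_\Sigma\frac{\widehat S(z')}{z'-z}\,{\rm d}z' .
\]
Let $\varrho$ be the distance from $z'\in\Sigma$ to the nearest of the three points. Then $|z'|-1\ge\varepsilon\varrho$. Both points $w$ and $\sigma w$ that correspond to $z'$ lie in the lower half-plane, and at them
\[
|\eta|^{-n}\le e^{-\varepsilon n\varrho},\qquad |h+Z|\le C/\varrho,\qquad |g|\le C\varrho^3,\qquad |\chi_m|\le e^{Cm\varrho}.
\]
Since $m\le n^{3/4}$, we have $|\widehat S|\le C\varrho^2e^{-\varepsilon n\varrho/2}$ on $\Sigma$ for large $N$. Consequently
\[
|\mathcal E(z)|\le C\int_0^\infty\varrho\,e^{-\varepsilon n\varrho/2}\,{\rm d}\varrho=O(n^{-2})\qquad(|z|\le1).
\]
The derivative of $\mathcal E$ obeys the same bound at the images of $a_0,a_1,a_2$, which lie at a positive distance from $\Sigma$.

The rational function $\Tr S_0$ can have a pole only at $\lambda_0$. Near that point it equals $-\Tr\mathcal E$, which is holomorphic. So $\Tr S_0$ is a constant of size $O(n^{-2})$. Put $S^+=S_0-\frac13\Tr S_0$. After multiplying $W^+$ and $S^+$ by $\eta(w_+)^n$, we obtain all the assertions. \qed

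\end{document}
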